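\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\uloc}{{\operatorname{uloc}}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title{A short proof of global existence for mean-field vortex evolutions\\ with pinning and forcing}
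\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of Duerinckx's global existence and regularity theorem~\cite{D} for the mean-field supercurrent of a planar superconductor with pinning and applied current. Along characteristics, the vorticity solves a Riccati equation whose coefficient contains no derivative of the unknown. This single ODE yields all the bounds on the vorticity and, once integrated, both H\"older and Sobolev regularity. It also shows that vortex-sheet data are admissible in the mixed-flow incompressible regime with nonconstant pinning, where the original theorem requires the vorticity to be in $\Ld^q$ for some $q>1$.

\bigskip

\section{Introduction}

\subsection{General overview}

Fix a pinning potential $h:\R^2\to\R$ and a forcing $\Psi:\R^2\to\R^2$, and let $a:=e^h$. To a field $v:\R^+\times\R^2\to\R^2$ we attach $\omega:=\curl v$ and $\zeta:=\Div(av)$. We are concerned with solutions with $\omega\ge0$ of the incompressible equation
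\begin{equation}\label{eq:inc}
\partial_tv=\nabla P-\alpha(\Psi+v)\omega+\beta(\Psi+v)^\bot\omega,\qquad\zeta=0,
\end{equation}
where $\alpha\ge0$ and $\beta\in\R$, and of the parabolic compressible equation
\begin{equation}\label{eq:comp}
\partial_tv=\lambda\nabla(a^{-1}\zeta)-\alpha(\Psi+v)\omega,
\end{equation}
where $\lambda,\alpha>0$. In the second case we set $\beta:=0$ and $P:=\lambda a^{-1}\zeta$.

The main theorem of~\cite{D}, Theorem~1 there, provides global solutions of these equations for rough data and propagates boundedness and smoothness. We reprove it, in a somewhat stronger form, from textbook linear estimates. No result of~\cite{D} is used. The other theorems of that paper, on local existence for other parameters, on uniqueness and on the case $\lambda=0$, are not discussed.

\subsection{Brief discussion of the model}

The equations describe a large number of Ginzburg--Landau vortices~\cite{Serfaty,DS}, with $v$ the supercurrent and $\omega$ the vortex density. The vortices move with velocity
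\[b=b[v]:=-\alpha(\Psi+v)^\bot-\beta(\Psi+v).\]
Indeed, each of the two equations and its curl can be written as
\begin{equation}\label{eq:both}
\partial_tv=\nabla P-\omega b^\bot,\qquad\partial_t\omega+\Div(\omega b)=0.
\end{equation}
We have $\Div v=a^{-1}\zeta-\nabla h\cdot v$, and $\beta\zeta=0$ in both models. Therefore
\begin{equation}\label{eq:c}
\Div b=\alpha\omega-c,\qquad c:=\beta\Div\Psi-\alpha\curl\Psi-\beta\nabla h\cdot v,
\end{equation}
and so $(\partial_t+b\cdot\nabla)\omega=c\,\omega-\alpha\omega^2$. Our proof rests on the fact that $c$ involves $v$ but not $\nabla v$. This makes $c$ smaller than $\sup\omega$ when the latter is large, which gives the a priori bounds. It also makes $c$ one derivative smoother than $\omega$, as far as $h$ and $\Psi$ allow, which gives regularity.

\subsection{Relation to previous works}

The only earlier proof of the full theorem that we know is the one in~\cite{D}. It builds local solutions in $H^s$ and extends them by means of commutator estimates and logarithmic potential estimates. H\"older regularity is obtained by a parallel argument in Besov spaces. Rough data are reached through two successive approximations and a compactness lemma of Lions, with a separate argument for $\alpha=0$. From~\cite{D} we keep the relative energy estimate, the weighted form~\eqref{eq:delort} of Delort's identity~\cite{Delort}, and the way the data are mollified. All three are reproved below.

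For $h=0$, $\Psi=0$, $\beta=0$, integration of the vorticity along characteristics and the bound $\omega^t\le(\alpha t)^{-1}$ go back to Lin and Zhang~\cite{LZ}; see also~\cite{BLL,SV}. A similar logistic equation gives H\"older estimates and maximum principles for Coulomb gradient flows with a background density~\cite{BV,CCCF}. In~\cite[Lemma~4.3]{D}, characteristics give closed bounds when $\beta\nabla h=0$ or $\alpha=0$. The remaining case is treated in~\cite[Lemma~4.2]{D} by integral estimates, in which the quadratic damping absorbs a sublinear bound on $v$. We perform this absorption pointwise, and thereby remove any dependence on $\|\omega^\circ\|_{\Ld^q}$.

The other ideas come from the 2D Euler equation. We work with bounded vorticity and log-Lipschitz flows~\cite{Yudovich} (see~\cite{CS} for an elementary account), we use Schauder's theorem as Kato did~\cite{Kato}, and we gain the first H\"older exponent as Wolibner did~\cite{Wolibner}. Strong $\Ld^2_\loc$ compactness of the velocity for $\Ld^q$ vorticity is the argument of DiPerna and Majda~\cite{DM}. For the lake equation ($\alpha=0$, $\Psi=0$) in bounded domains, see~\cite{LOT,AL}.

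\subsection{Notions of weak solutions for~\eqref{eq:inc} and~\eqref{eq:comp}}

Let $u\in W^{1,4/3}_\loc\subset\Ld^4_\loc$ be a field with $\Div(au)=0$. Then $S_u:=u\otimes u-\frac12|u|^2\Id$ belongs to $W^{1,1}_\loc$, and the product rule gives $\Div(aS_u)=a(u^\bot\curl u-\frac12|u|^2\nabla h)$. Hence, for Lipschitz fields $\Phi$ with compact support,
\begin{equation}\label{eq:delort}
\int(\curl u)\,u^\bot\cdot\Phi=D(u,\Phi):=\int\Big(\tfrac12|u|^2\nabla h\cdot\Phi-aS_u:\nabla(a^{-1}\Phi)\Big).
\end{equation}
If $u\in H^1$, a cut-off extends this to all $\Phi\in W^{1,\infty}$. We use the solution concepts of~\cite[Definition~1.1]{D}.

\begin{defin}\label{def:sol}
Let $v\in\Ld^2_\loc(\R^+\times\R^2)$ satisfy $\omega\in\Ld^\infty(\R^+;\Pc)$ and $\zeta\in\Ld^2_\loc(\R^+;\Ld^2)$. With respect to the initial datum $v^\circ$, the field $v$ is called
\begin{enumerate}[(a)]
\item a \emph{weak solution of~\eqref{eq:comp}} if $|v|^2\omega\in\Ld^1_\loc(\R^+;\Ld^1)$ and, for all fields $\psi\in C_c^\infty([0,\infty)\times\R^2)$,
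\[\int\psi^0\cdot v^\circ+\iint v\cdot\partial_t\psi=\iint\big(\lambda a^{-1}\zeta\Div\psi+\omega b^\bot\cdot\psi\big);\]
\item a \emph{weak solution of~\eqref{eq:inc}} if $\zeta=0$, $|v|^2\omega\in\Ld^1_\loc(\R^+;\Ld^1)$ and, for all scalar $\psi\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{eq:weak}
\int\psi^0\omega^\circ+\iint\omega\,\partial_t\psi=\iint\omega\Psi^\bot\cdot\Phi+\iint\omega v^\bot\cdot\Phi,\qquad\Phi:=\alpha\nabla\psi+\beta\nabla^\bot\psi;
\end{equation}
\item a \emph{very weak solution of~\eqref{eq:inc}} if $\zeta=0$ and~\eqref{eq:weak} holds with its last term replaced by $\int_0^\infty D(v^t,\Phi^t)\,dt$.
\end{enumerate}
\end{defin}

\subsection{Statement of the main result}

We write $\bar\omega,\bar\zeta$ and $\omega^\circ,\zeta^\circ$ for the curl and the weighted divergence of a reference field $\bar v$ and of the datum $v^\circ$.

\begin{theor}[Global existence]\label{th:main}
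Let $h,\Psi,\bar v\in W^{1,\infty}$ and $v^\circ\in\bar v+\Ld^2$, with $\bar\omega,\omega^\circ\in\Pc$. Assume $\bar\zeta=\zeta^\circ=0$ for~\eqref{eq:inc}, and $\bar\zeta,\zeta^\circ\in\Ld^2$ for~\eqref{eq:comp}. If $\alpha=0$, assume also that $\omega^\circ\in\Ld^q$ for some $q>1$. Then there is $v\in\Ld^\infty_\loc(\R^+;\bar v+\Ld^2)$, with $\omega^t\in\Pc$ for all $t$ and $\zeta\in\Ld^2_\loc(\R^+;\Ld^2)$, which has the following properties.
\begin{enumerate}[(i)]
\item \emph{Dissipative case $\alpha>0$:} $v$ is a weak solution with datum $v^\circ$, and $t\|\omega^t\|_{\Ld^\infty}$ is bounded on bounded time intervals. If $\beta=0$ or $h$ is constant, then
\begin{equation}\label{eq:flat}
\|\omega^t\|_{\Ld^\infty}\le(\alpha t)^{-1}+\alpha^{-1}\|\beta\Div\Psi-\alpha\curl\Psi\|_{\Ld^\infty}\qquad\text{for all $t>0$}.
\end{equation}
If $\omega^\circ\in\Ld^q$ with $q>1$, then $\omega\in\Ld^\infty_\loc(\R^+;\Ld^q)\cap\Ld^{q+1}_\loc(\R^+;\Ld^{q+1})$.
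\item \emph{Conservative case $\alpha=0$:} $v$ is a very weak solution with datum $v^\circ$, and $\omega\in\Ld^\infty_\loc(\R^+;\Ld^q)$. If $q\ge4/3$, then $\omega v\in\Ld^\infty_\loc(\R^+;\Ld^1)$ and the weak formulation~\eqref{eq:weak} holds. If $q\ge3/2$, then also $|v|^2\omega\in\Ld^\infty_\loc(\R^+;\Ld^1)$.
\item \emph{Bounded data:} if $\omega^\circ,\zeta^\circ\in\Ld^\infty$, then $v,\omega\in\Ld^\infty_\loc(\R^+;\Ld^\infty)$ and $\zeta\in\Ld^\infty_\loc(\R^+;\Ld^2\cap\Ld^\infty)$.
\item \emph{Sobolev regularity:} if $s>1$, if $\omega^\circ,\bar\omega,\zeta^\circ,\bar\zeta\in H^s$, and if $h,\Psi,\bar v$ belong to $W^{s+1,\infty}$ or merely to $H^{s+1}_\uloc$, then $v\in\Ld^\infty_\loc(\R^+;\bar v+H^{s+1})$ and $\omega,\zeta\in\Ld^\infty_\loc(\R^+;H^s)$.
\item \emph{H\"older regularity:} if $s>0$ is not an integer and $h,\Psi,v^\circ\in C^{s+1}$, then $v\in\Ld^\infty_\loc(\R^+;C^{s+1})$.
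\end{enumerate}
\end{theor}

Item~(i) contains cases~(i)--(iii) of~\cite[Theorem~1]{D}, item~(ii) is case~(iv), and items~(iii)--(v) are the closing assertions of that theorem. There are three gains. Vortex sheets are allowed whenever $\alpha>0$, the bound~\eqref{eq:flat} has no exponentially growing term, and $\bar\omega,\bar\zeta$ need not lie in $H^{s_0}$ with $s_0>1$.

\begin{rems}
Two points of the original statement need to be read with care.
\begin{enumerate}[(i)]
\item For $\alpha=0$ and $q\ge4/3$, the solution is called weak in~\cite{D}. What is proved there (see~\cite[Remarks~1.2(ii)]{D}), and here, is that $\omega v$ is locally integrable and that~\eqref{eq:weak} holds. The side condition on $|v|^2\omega$ in Definition~\ref{def:sol}(b) is false in general when $q<3/2$. To see this, take $h=0$, $\Psi=0$, and the radial vortex with $\omega^\circ$ proportional to $|x|^{-4/3}\mathbf 1_{|x|<1}$. It is stationary, for $\beta=0$ it is the only solution in $\bar v+\Ld^2$, and $|v|^2\omega$ behaves like $|x|^{-2}$ at the origin.
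\item For non-integer $s$, we understand $W^{s+1,\infty}$ as the Bessel potential space $(1-\triangle)^{-(s+1)/2}\Ld^\infty$, as in the Kato--Ponce inequality on which~\cite{D} relies. Like the classical space for integer $s$, it is contained in $H^{s+1}_\uloc$, because the Bessel kernel is smooth and rapidly decaying away from the origin. It cannot be replaced by $C^{s+1}$. Indeed, let $h=h(x_1)\in C^{s+1}$ be such that $h'$ is of class $H^s$ on no interval. If $w\in H^{s+1}$ and $\Div(aw)=0$, then $h'w_1=-\Div w\in H^s$, which forces $w_1=0$ and then $w=0$.
\end{enumerate}
\end{rems}

\subsection{Roadmap to the proof of the main result}

Section~\ref{sec:prelim} states three linear lemmas, whose short proofs are in Appendix~\ref{app}. In Section~\ref{sec:local}, a fixed point gives local solutions with bounded $\omega$ and $\zeta$, directly for Lipschitz $h$ and $\Psi$. The coefficients are thus never regularized. Section~\ref{sec:apriori} derives the a priori bounds from the energy and the Riccati equation. Section~\ref{sec:reg} reads off regularity from the explicit solution of that equation, with no differential inequality for higher norms. In Section~\ref{sec:proof}, one compactness argument handles rough data in all regimes.

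\subsubsection*{Notation}
We write $u^\bot=(-u_2,u_1)$, so that $\Div u^\bot=-\curl u$ and $\curl u^\bot=\Div u$. Time appears as a superscript. Function spaces are over $\R^2$, with scalar or vector values, and $\Ld^p_TE:=\Ld^p([0,T];E)$. The set of probability measures is $\Pc$, and $Y:=\Ld^2\cap\Ld^\infty$. The norms of the H\"older spaces $C^\sigma$ and of the space $\LL$ of log-Lipschitz functions include the supremum norm. A function is in $H^\sigma_\uloc$ if its $H^\sigma$ norms on unit balls are uniformly bounded. We always set
\[w:=v-\bar v,\qquad N(v):=\|w\|_{\Ld^2}+\|\omega\|_Y+\|\zeta\|_Y.\]
The assumptions of Theorem~\ref{th:main} on $h,\Psi,\bar v,v^\circ$ are in force throughout, and they imply $\bar\omega,\bar\zeta\in Y$. Constants in $\lesssim$ may depend on $\alpha,\beta,\lambda,h,\Psi,\bar v$, on the exponents, and on an upper bound for $T$.

\section{Preliminary results}\label{sec:prelim}

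The curl-free fields in $\Ld^2$ form the closure of $\nabla C_c^\infty$. Their orthogonal complement in $\Ld^2(a\,dx)$ is therefore $\{u:\Div(au)=0\}$, and we let $\Pi$ be the orthogonal projection onto it. In particular, $u\in\Ld^2$ vanishes if $\curl u=\Div(au)=0$.

All our elliptic estimates come from $\triangle u=\nabla\Div u+\nabla^\bot\curl u$, written as
\begin{equation}\label{eq:ell}
u=(1-\triangle)^{-1}\Big(u+\nabla\big(\nabla h\cdot u-a^{-1}\Div(au)\big)-\nabla^\bot\curl u\Big).
\end{equation}
We combine it with the classical fact that $(1-\triangle)^{-1}$ and $\nabla(1-\triangle)^{-1}$ are bounded operators
\begin{equation}\label{eq:map}
\Ld^p\to W^{1,p},\qquad\Ld^\infty\to\LL,\qquad H^\sigma\to H^{\sigma+1},\qquad C^\sigma\to C^{\sigma+1},
\end{equation}
for $1<p<\infty$ and $\sigma\ge0$, with $\sigma$ non-integer in the last case (see~\cite[Chapter~V]{Stein} and~\cite[Chapter~2]{BCD}).

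\begin{lem}[Div-curl estimates]\label{lem:ell}
Let $u\in\Ld^2$, $f:=\curl u$, $g:=\Div(au)$, and $1<p\le2$. Then
\begin{gather*}
\|u\|_{H^1+W^{1,p}}\lesssim\|(u,g)\|_{\Ld^2}+\|f\|_{\Ld^p},\\
\|u\|_{\Ld^\infty}\lesssim\|u\|_{\Ld^2}+\|(f,g)\|_{\Ld^2\cap\Ld^4},\qquad\|u\|_{\LL}\lesssim\|u\|_{\Ld^2}+\|(f,g)\|_Y.
\end{gather*}
In particular, $\|w\|_{H^1}+\|v\|_{\LL}\lesssim1+N(v)$.
\end{lem}

Next, recall Osgood's theory~\cite[Chapter~3]{BCD}. A continuous field $b\in\Ld^\infty_T\LL$ has a unique flow of homeomorphisms $X^t$ with $X^0=\Id$. The maps $X^{t,\tau}:=X^t\circ(X^\tau)^{-1}$ satisfy
\begin{equation}\label{eq:holderflow}
|X^{t,\tau}(x)-X^{t,\tau}(x')|\le C|x-x'|^\gamma\qquad\text{for $|x-x'|\le1$},
\end{equation}
where $C$ and $\gamma\in(0,1)$ depend only on bounds for $T$ and $\|b\|_{\Ld^\infty_T\LL}$. If such fields converge locally uniformly and stay bounded in $\Ld^\infty_T\LL$, then their flows converge locally uniformly, by the Arzel\`a--Ascoli theorem and uniqueness.

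\begin{lem}[Transport]\label{lem:flow}
Let $b\in\Ld^\infty_T\LL$ be continuous with bounded divergence, and let $\omega^\circ\in\Pc\cap\Ld^\infty$. Then $X^t$ and its inverse preserve null sets. The push-forward $\omega^t:=X^t_\#\omega^\circ$ solves $\partial_t\omega+\Div(\omega b)=0$, and for every $t$,
\begin{equation}\label{eq:liouville}
\omega^t\circ X^t=\omega^\circ\exp\Big(-\int_0^t(\Div b^\tau)\circ X^\tau\,d\tau\Big)\qquad\text{a.e.}
\end{equation}
\end{lem}

The last lemma solves the equation for $v$ when the nonlinearity is replaced by a given force.

\begin{lem}[Linear problem]\label{lem:lin}
For $F\in\Ld^4_T\Ld^2$, there is a unique $v$ with $v^0=v^\circ$, $\partial_tv\in\Ld^2_T\Ld^2$ and $\zeta\in\Ld^\infty_T\Ld^2$ such that
\begin{equation}\label{eq:lin}
\partial_tv=\nabla P+F,
\end{equation}
where $\zeta=0$ in the incompressible case and $P=\lambda a^{-1}\zeta$ in the compressible case. It depends affinely on $F$, and
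\begin{equation}\label{eq:linest}
\|\partial_tv\|_{\Ld^2_T\Ld^2}\lesssim\|\zeta^\circ\|_{\Ld^2}+\|F\|_{\Ld^4_T\Ld^2},\qquad\|\zeta^t\|_E\lesssim\|\zeta^\circ\|_E+\|F\|_{\Ld^4_tE}\quad(t\le T).
\end{equation}
Here $E$ is any of the spaces $\Ld^2$, $Y$, $H^\sigma$, $C^\sigma$ on which multiplication by $a$ and by $\nabla h$ is bounded. In the compressible case, moreover, $\zeta\in\Ld^2_TH^1$ and
\begin{equation}\label{eq:zeta}
\partial_t\zeta-\lambda\triangle\zeta=\Div(aF-\lambda\zeta\nabla h).
\end{equation}
\end{lem}

\section{Local-in-time existence of Lagrangian solutions}\label{sec:local}

Let $\Kc_{R,T}$ be the convex set of all $v\in C([0,T];\bar v+\Ld^2)$ with $\sup_tN(v^t)\le R$ and $\|\partial_tv\|_{\Ld^2_T\Ld^2}\le R$. Its elements are uniformly bounded in $\LL$ by Lemma~\ref{lem:ell}, and they satisfy $\|v^t-v^\tau\|_{\Ld^2}\le R|t-\tau|^{1/2}$. They are therefore equicontinuous on $[0,T]\times\R^2$. By weak lower semicontinuity of the norms, $\Kc_{R,T}$ is compact for locally uniform convergence. For $v\in\Kc_{R,T}$, the field $b[v]$ satisfies the assumptions of Lemma~\ref{lem:flow}.

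We call $v$ a \emph{Lagrangian solution} on $[0,T]$ if it lies in some $\Kc_{R,T}$, solves~\eqref{eq:lin} with $F=-\omega b^\bot$, and satisfies $\omega^t=X^t_\#\omega^\circ$, where $X$ is the flow of $b=b[v]$.

\begin{prop}[Local existence]\label{prop:local}
If $N(v^\circ)<\infty$, there is a Lagrangian solution with datum $v^\circ$ on $[0,T]$, where $T>0$ depends on $v^\circ$ only through an upper bound for $N(v^\circ)$.
\end{prop}

\begin{proof}
Let $R\ge N(v^\circ)$ and $T\le1$. Given $v\in\Kc_{R,T}$, let $X$ be the flow of $b=b[v]$ and set $\tilde\omega^t:=X^t_\#\omega^\circ$. Let $\tilde v$ solve~\eqref{eq:lin} with $F:=-\tilde\omega b^\bot$. Since $\partial_t\curl\tilde v=\curl F=\partial_t\tilde\omega$, we have $\curl\tilde v=\tilde\omega$. A fixed point of $v\mapsto\tilde v$ is thus a Lagrangian solution.

Both $b$ and $\Div b$ are bounded in terms of $R$, and $\tilde\omega^t$ has unit mass. If $T$ is small in terms of $R$, it follows from~\eqref{eq:liouville} that $\|\tilde\omega^t\|_Y\lesssim1+N(v^\circ)$ and $\|F\|_{\Ld^4_TY}\le1$. Then~\eqref{eq:linest} gives
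\[\sup_tN(\tilde v^t)+\|\partial_t\tilde v\|_{\Ld^2_T\Ld^2}\le C(1+N(v^\circ)),\]
with $C\ge1$ independent of $R$. With $R$ at least equal to the right-hand side, the map sends $\Kc_{R,T}$ into itself.

Suppose that $v_n\to v$ in $\Kc_{R,T}$. The flows converge locally uniformly, so $\tilde\omega_n^t\rightharpoonup\tilde\omega^t$ for each $t$, and $F_n\rightharpoonup F$ in $\Ld^4_T\Ld^2$. By Lemma~\ref{lem:lin}, $\partial_t\tilde v_n\rightharpoonup\partial_t\tilde v$ in $\Ld^2_T\Ld^2$. Hence $\tilde v$ is the only limit point of $(\tilde v_n)$ in the compact set $\Kc_{R,T}$, and the map is continuous. The Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

\section{Global existence}

\subsection{A priori estimates}\label{sec:apriori}

In this subsection $v$ is a Lagrangian solution on $[0,T]$. Constants may now also depend on an upper bound for $\|v^\circ-\bar v\|_{\Ld^2}$, but on no other norm of $v^\circ$.

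\begin{lem}[Energy estimate]\label{lem:energy}
We have $\|w\|_{\Ld^\infty_T\Ld^2}^2+\|\zeta\|_{\Ld^2_T\Ld^2}^2+\alpha\int_0^T\!\int|v|^2\omega\lesssim1$.
\end{lem}

\begin{proof}
Write $b=\bar b-\alpha w^\bot-\beta w$ with $\bar b:=b[\bar v]\in W^{1,\infty}$. Multiplying~\eqref{eq:lin} by $aw$ gives
\[\frac12\frac d{dt}\int a|w|^2+\lambda\int a^{-1}\zeta(\zeta-\bar\zeta)+\alpha\int a|w|^2\omega=\int a\,\omega\,w^\bot\cdot\bar b,\]
where the second term is absent in the incompressible case. Note that $2\zeta(\zeta-\bar\zeta)\ge\zeta^2-\bar\zeta^2$. If $\alpha>0$, the right-hand side is at most $\frac\alpha2\int a|w|^2\omega+C$, because $\omega$ has unit mass. If $\alpha=0$, we split $\omega=\curl w+\bar\omega$. By~\eqref{eq:delort}, the right-hand side is then $D(w,a\bar b)+\int a\bar\omega\,w^\bot\cdot\bar b\lesssim1+\|w\|_{\Ld^2}^2$. Gr\"onwall's inequality concludes the proof.
\end{proof}

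We come to the central step. Let $y^t(x)$ denote the right-hand side of~\eqref{eq:liouville}, so that $y^t=\omega^t\circ X^t$ a.e., and set $\hat c^t:=c^t\circ X^t$. By~\eqref{eq:c} and Fubini's theorem, for a.e.\ $x$ the function $t\mapsto y^t(x)\ge0$ is Lipschitz and solves
\begin{equation}\label{eq:riccati}
\partial_ty=\hat c\,y-\alpha y^2,\qquad y^0=\omega^\circ.
\end{equation}
Integrating this equation, we obtain
\begin{equation}\label{eq:formula}
\omega^t\circ X^t=\frac{\omega^\circ e^{\kappa^t}}{1+\alpha\omega^\circ\int_0^te^{\kappa^\tau}d\tau},\qquad\kappa^t:=\int_0^tc^\tau\circ X^\tau\,d\tau.
\end{equation}

\begin{lem}[Vorticity estimates]\label{lem:vort}\leavevmode
\begin{enumerate}[(i)]
\item If $\alpha>0$, then $\|\omega^t\|_{\Ld^\infty}\lesssim t^{-1}$. If in addition $\beta\nabla h=0$, then~\eqref{eq:flat} holds on $(0,T]$.
\item For $\alpha\ge0$ and $1<q\le\infty$, we have $\|\omega^t\|_{\Ld^q}\lesssim\|\omega^\circ\|_{\Ld^q}$. For $q<\infty$, also $\alpha\int_0^T\!\int\omega^{q+1}\lesssim\|\omega^\circ\|_{\Ld^q}^q$.
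\end{enumerate}
\end{lem}

\begin{proof}
We prove the two items in turn.

\step1 Proof of~(i).

The function $ty$ vanishes at $t=0$ and satisfies $\partial_t(ty)=y\,(1+t\hat c-\alpha ty)$. It cannot increase while $\alpha ty>1+t\hat c$. Consequently
\begin{equation}\label{eq:key}
\alpha t\|\omega^t\|_{\Ld^\infty}\le1+\sup_{\tau\le t}\tau\|c^\tau\|_{\Ld^\infty}.
\end{equation}
If $\beta\nabla h=0$, this is~\eqref{eq:flat}. Otherwise we are in the incompressible case, and Lemmas~\ref{lem:ell} and~\ref{lem:energy}, together with $\int\omega^t=1$, give
\[\|c^t\|_{\Ld^\infty}\lesssim1+\|w^t\|_{\Ld^\infty}\lesssim1+\|\omega^t\|_{\Ld^2\cap\Ld^4}\lesssim1+\|\omega^t\|_{\Ld^\infty}^{3/4}.\]
By~\eqref{eq:key}, the finite number $Q:=\sup_{t\le T}t\|\omega^t\|_{\Ld^\infty}$ then obeys $Q\lesssim1+Q^{3/4}$, so $Q\lesssim1$. In either case $\|c^t\|_{\Ld^\infty}\lesssim t^{-3/4}$, and we record that
\begin{equation}\label{eq:cint}
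\|c\|_{\Ld^1_T\Ld^\infty}\lesssim1\qquad\text{if $\alpha>0$}.
\end{equation}

\step2 Proof of~(ii).

We first check that $|\kappa|\lesssim1$. For $\alpha>0$ this follows from~\eqref{eq:cint}. For $\alpha=0$ we have $c=\beta(\Div\Psi+\nabla h\cdot\Psi)+b\cdot\nabla h$. The first term is bounded, and the second integrates along almost every trajectory to $h\circ X^t-h$, which is bounded too.

Now~\eqref{eq:formula} gives $y^t\lesssim\omega^\circ$. This is the claim for $q=\infty$, and for $q<\infty$ it yields
\[\int(\omega^t)^q=\int\omega^\circ(y^t)^{q-1}\lesssim\int(\omega^\circ)^q.\]
Finally, let $\alpha>0$. Where $\omega^\circ>0$, equation~\eqref{eq:riccati} reads $\alpha y^q=\hat c\,y^{q-1}-\frac1{q-1}\partial_t(y^{q-1})$. With~\eqref{eq:cint}, this gives $\alpha\int_0^Ty^q\,dt\lesssim(\omega^\circ)^{q-1}$. It remains to integrate against $\omega^\circ$.
\end{proof}

\subsection{Propagation of regularity}\label{sec:reg}

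We treat the two scales together. In the Sobolev case, let $E^\sigma:=H^\sigma$ for $\sigma>0$, and $v_*:=\bar v$. In the H\"older case, let $E^\sigma:=C^\sigma$ and $v_*:=0$, all exponents being positive non-integers. Let $A^\sigma\subset\Ld^\infty$ be the Banach algebra of pointwise multipliers of $E^\sigma$. We use the following standard facts, each with the corresponding bound on norms (see~\cite[Chapter~2]{BCD}, and~\cite{Strichartz} for multipliers of $H^\sigma$).
\begin{enumerate}[(a)]
\item The spaces $A^\sigma$ decrease as $\sigma$ grows. In the H\"older case $A^\sigma=C^\sigma$. In the Sobolev case $A^\sigma$ contains $C^\theta$ if $\theta>\sigma$, and it contains $H^\sigma_\uloc$ if $\sigma>1$.
\item A function $f$ belongs to $E^{\sigma+1}$ if and only if $f,\nabla f\in E^\sigma$. Hence $m,\nabla m\in A^\sigma$ implies $m\in A^{\sigma+1}$.
\item For $\sigma\le1$, composition with a bi-Lipschitz homeomorphism of $\R^2$ is bounded on $E^\sigma$.
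\item If $0\le g\in E^\sigma$, with $\sigma>1$ in the Sobolev case, then $g/(1+g)\in E^\sigma$. Hence $(1+g)^{-1}\in A^\sigma$.
\end{enumerate}
By~(a), the assumptions of Theorem~\ref{th:main}(iv) and~(v) imply, in the respective scale,
\begin{equation}\label{eq:hyp}
\omega^\circ,\ \zeta^\circ,\ \curl v_*,\ \Div(av_*)\in E^s,\qquad a^{\pm1},\ \nabla h,\ \Psi,\ \nabla\Psi,\ v_*,\ \nabla v_*\in A^s.
\end{equation}

\begin{lem}[Sobolev and H\"older regularity]\label{lem:reg}
Under the assumptions of Theorem~\ref{th:main}(iv) or~(v), every Lagrangian solution on $[0,T]$ satisfies $\omega,\zeta\in\Ld^\infty_TE^s$ and $v-v_*\in\Ld^\infty_TE^{s+1}$.
\end{lem}

\begin{proof}
In the four steps below, membership in a space is meant with a bound that is uniform on $[0,T]$. Time integrals are taken pointwise in $x$ and estimated by Minkowski's inequality.

\step1 If $\sigma\le s$, $\omega\in E^\sigma$ and $v\in A^\sigma$, then $\zeta\in E^\sigma$ and $v-v_*\in E^{\sigma+1}$.

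This step uses only~\eqref{eq:hyp}. We have $\omega b^\bot\in E^\sigma$, so $\zeta\in E^\sigma$ by~\eqref{eq:linest}. Now apply~\eqref{eq:ell} and~\eqref{eq:map} to $u=v-v_*$. In the H\"older case $u\in C^\sigma$, and we get $u\in C^{\sigma+1}$ at once. In the Sobolev case we get that $u\in H^\theta$ implies $u\in H^{\theta+1}$ for $0\le\theta\le\sigma$, and we iterate from $u\in\Ld^2$.

\step2 We have $v\in C^{1+\e}$ for some $\e>0$.

Under either set of assumptions, \eqref{eq:hyp} holds in the H\"older scale with $s$ replaced by some $\delta\in(0,1)$. In case~(iv) this is the Sobolev embedding. As $v\in\LL$, we have $c\in C^\delta$. Then~\eqref{eq:formula} and two applications of~\eqref{eq:holderflow} give $\omega\in C^\e$ with $\e:=\gamma^2\delta$. Step~1, in the H\"older scale, proves the claim. In particular, the maps $X^{t,\tau}$ are uniformly bi-Lipschitz $C^1$ diffeomorphisms.

\step3 If $\nabla b\in A^\sigma$ and $\theta\le\sigma+1$, then composition with $X^{t,\tau}$ is uniformly bounded on $E^\theta$ and on $A^\theta$.

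The statement for $E^\theta$ implies that for $A^\theta$, because $(m\circ X^{t,\tau})f=\big(m\,(f\circ X^{\tau,t})\big)\circ X^{t,\tau}$. For $\theta\le1$, the statement for $E^\theta$ is~(c). Let $\theta>1$, and assume both statements for $\theta-1$. The linear equation
\[\partial_t\nabla X^{t,\tau}=(\nabla b^t\circ X^{t,\tau})\nabla X^{t,\tau},\qquad\nabla X^{\tau,\tau}=\Id,\]
then has a coefficient bounded in the algebra $A^{\theta-1}$. Summing its Picard series gives $\nabla X^{t,\tau}\in A^{\theta-1}$. For $f\in E^\theta$, the chain rule and~(b) now yield $f\circ X^{t,\tau}\in E^\theta$.

\step4 Conclusion.

Suppose that $v,\nabla v\in A^\sigma$ for some $0<\sigma<s$. This is true for small $\sigma$, by Step~2 and~(a). Set $\theta:=\min\{\sigma+1,s\}$, and note that $\theta>1$ in the Sobolev case. By~(b) we have $v\in A^\theta$, hence $c\in A^\theta$. Since $\nabla b\in A^\sigma$, Step~3 gives $\kappa\in A^\theta$, hence $e^\kappa\in A^\theta$. By~(d), the quotient in~\eqref{eq:formula} belongs to $E^\theta$, and so does $\omega$, by Step~3 again. Step~1 then gives $\zeta\in E^\theta$ and $v-v_*\in E^{\theta+1}$. In particular $v,\nabla v\in A^\theta$, and finitely many repetitions reach $\theta=s$.
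\end{proof}

\subsection{Global existence of solutions}\label{sec:proof}

\begin{cor}[Bounded data]\label{cor:global}
If $\omega^\circ,\zeta^\circ\in\Ld^\infty$, there is a field $v$ with datum $v^\circ$ that is a Lagrangian solution on every interval $[0,T]$.
\end{cor}

\begin{proof}
Lagrangian solutions can be concatenated. By Proposition~\ref{prop:local}, it thus suffices to bound $N(v^t)$ on $[0,T]$ in terms of the data and of an upper bound for $T$. Lemmas~\ref{lem:energy} and~\ref{lem:vort}(ii) bound $\|w^t\|_{\Ld^2}+\|\omega^t\|_Y$. Lemma~\ref{lem:ell} then gives $\|\omega^tb^t\|_Y\le C(1+\|\zeta^t\|_Y)$. By~\eqref{eq:linest}, we get $\|\zeta^t\|_Y^4\le C+C\int_0^t\|\zeta^\tau\|_Y^4\,d\tau$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\omega^\circ,\zeta^\circ\in\Ld^\infty$, which is the case in items~(iii)--(v), take the solution of Corollary~\ref{cor:global}. It is a weak solution, and in the incompressible case also a very weak one by~\eqref{eq:delort}. All the assertions then follow from Lemmas~\ref{lem:ell}, \ref{lem:energy}, \ref{lem:vort} and~\ref{lem:reg}. It remains to prove~(i) and~(ii) for general data, which takes three steps.

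\step1 Approximation of the data.

Let $\rho_n\ge0$ be a standard mollifier at scale $1/n$, so that $|\hat\rho_n(\xi)-1|\lesssim\min\{1,|\xi|/n\}$. By Plancherel's theorem, $\rho_n*f-f\to0$ in $\dot H^{-1}$ for all $f\in\Ld^2+\dot H^{-1}$. This applies to $\zeta^\circ$ and to $\omega^\circ=\bar\omega+\curl(v^\circ-\bar v)$. So there are fields $z_n,z_n'\to0$ in $\Ld^2$ with
\[\curl z_n=\rho_n*\omega^\circ-\omega^\circ,\qquad\Div(az_n')=\rho_n*\zeta^\circ-\zeta^\circ.\]
The field $v_n^\circ:=v^\circ+\Pi z_n+(1-\Pi)z_n'$ has vorticity $\rho_n*\omega^\circ\in\Pc\cap\Ld^\infty$ and weighted divergence $\rho_n*\zeta^\circ\in Y$. Moreover $v_n^\circ-v^\circ\to0$ in $\Ld^2$, and $\|\rho_n*\omega^\circ\|_{\Ld^q}\le\|\omega^\circ\|_{\Ld^q}$. The corresponding solutions $v_n$ of Corollary~\ref{cor:global} therefore obey Lemmas~\ref{lem:energy} and~\ref{lem:vort} uniformly in $n$, for every $T$.

\step2 Compactness.

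Let $\phi\in C_c^\infty$. By~\eqref{eq:both} and~\eqref{eq:zeta}, the time derivatives of $\int\phi\,\omega_n$ and $\int\phi\,\zeta_n$ are bounded in $\Ld^2(0,T)$. Indeed, for $\alpha=0$ the nonlinear term is controlled by~\eqref{eq:delort}, and for $\alpha>0$ by
\begin{equation}\label{eq:flux}
\|\omega_nb_n\|_{\Ld^2_T\Ld^1}^2\le\int_0^T\!\!\int|b_n|^2\omega_n\lesssim1.
\end{equation}
So the functions $t\mapsto\int aw_n^t\cdot\Phi$ are equicontinuous for $\Phi=a^{-1}\nabla^\bot\phi$ and for $\Phi=\nabla\phi$. These fields span a dense subspace of $\Ld^2(a\,dx)$, since a field orthogonal to all of them has zero curl and zero weighted divergence. By the Arzel\`a--Ascoli theorem, along a subsequence, $w_n^t\rightharpoonup w^t$ in $\Ld^2$ for every $t\ge0$. Set $v:=\bar v+w$.

Next, $\omega_n$ is bounded in $\Ld^2_T\Ld^p$ for some $p\in(1,2]$. For $\alpha=0$, take $p=\min\{q,2\}$. For $\alpha>0$, take $p=3/2$ and use $\|\omega_n^t\|_{\Ld^{3/2}}\le\|\omega_n^t\|_{\Ld^\infty}^{1/3}\lesssim t^{-1/3}$. By Lemma~\ref{lem:ell}, $w_n$ is then bounded in $\Ld^2_TW^{1,p}(B)$ for every ball $B$. The embeddings $W^{1,p}(B)\subset\Ld^2(B)\subset H^{-1}(B)$ are compact. The second one and dominated convergence give $w_n\to w$ in $\Ld^2_TH^{-1}(B)$. The first one gives $\|f\|_{\Ld^2(B)}\le\delta\|f\|_{W^{1,p}(B)}+C_\delta\|f\|_{H^{-1}(B)}$ for every $\delta>0$. Applying this to $w_n-w_m$, we conclude that
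\begin{equation}\label{eq:strong}
v_n\to v\qquad\text{strongly in $\Ld^2([0,T]\times B)$}.
\end{equation}

\step3 Passage to the limit.

The bounds on $w_n$, $\zeta_n$ and $\omega_n$ pass to the limit by weak lower semicontinuity, and each $\omega^t$ is a nonnegative measure of mass at most $1$. Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Then, as $R\uparrow\infty$,
\[\Big|\int\chi(\cdot/R)\,(\omega^t-\bar\omega)\Big|\le\|\nabla\chi\|_{\Ld^2}\|w^t\|_{\Ld^2(\{|x|\ge R\})}\to0.\]
Hence $\omega^t\in\Pc$. The linear terms in Definition~\ref{def:sol} converge, so only the nonlinear ones need attention.

Let $\alpha>0$. On $[\delta,T]\times B$ with $\delta>0$, the vorticities converge weakly-$*$ in $\Ld^\infty$. By~\eqref{eq:strong}, $\omega_nb_n\rightharpoonup\omega b$ and $|v_n|^2\omega_n\rightharpoonup|v|^2\omega$ in $\Ld^1$ of that set. In particular $\int_0^T\!\int|v|^2\omega\lesssim1$, and~\eqref{eq:flux} also holds for $\omega b$. By~\eqref{eq:flux}, the interval $[0,\delta]$ contributes $O(\delta^{1/2})$ to the nonlinear terms, uniformly in $n$ and in the limit. So $v$ is a weak solution, and~(i) is proved.

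Let $\alpha=0$. By~\eqref{eq:strong} we have $\int D(v_n^t,\Phi^t)\,dt\to\int D(v^t,\Phi^t)\,dt$, so $v$ is a very weak solution. If $q\ge4/3$, Lemma~\ref{lem:ell} bounds $w^t$ in $H^1+W^{1,4/3}\subset\Ld^4$. Then $\omega v\in\Ld^\infty_T\Ld^1$, and~\eqref{eq:delort} applied to $v^t$ gives~\eqref{eq:weak}. If $q\ge3/2$, the same lemma bounds $w^t$ in $H^1+W^{1,3/2}\subset\Ld^6$, so $|v|^2\omega\in\Ld^\infty_T\Ld^1$. This proves~(ii).
\end{proof}

\appendix
\section{Appendix: Proof of the preliminary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
The first estimate follows directly from~\eqref{eq:ell} and~\eqref{eq:map}. With $p=2$, it bounds $u$ in $H^1\subset\Ld^4$. Inserting this bound in~\eqref{eq:ell}, we bound $u$ in $W^{1,4}\subset\Ld^\infty$, which is the second estimate. Inserting the latter in~\eqref{eq:ell} gives the third.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
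The continuity equation is obtained by differentiating $\int(\phi\circ X^t)\,\omega^\circ$ in time. Let $b_\e$ be a spatial mollification of $b$, with flow $X_\e$. By Liouville's formula, for $\phi\in C_c$,
\[\int(\phi\circ X_\e^t)\,J_\e^t=\int\phi,\qquad J_\e^t:=\exp\int_0^t(\Div b_\e^\tau)\circ X_\e^\tau\,d\tau\in[C^{-1},C].\]
The flows converge locally uniformly and move points by a bounded distance. So the images of Lebesgue measure under $X^t_\e$ and under $X^t$ have densities in $[C^{-1},C]$, which gives the claim on null sets. Approximating $\Div b$ in $\Ld^1_\loc$ by continuous functions, we also deduce that $(\Div b_\e)\circ X_\e\to(\Div b)\circ X$ in $\Ld^1_\loc([0,T]\times\R^2)$. The identity above therefore holds for $\e=0$. It says that $X^t_\#(J^t_0\,dx)=dx$, which implies~\eqref{eq:liouville}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
In the incompressible case, \eqref{eq:lin} is equivalent to $\partial_tv=\Pi F$, and all claims are clear. In the compressible case, \eqref{eq:lin} implies~\eqref{eq:zeta}, that is,
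\[\zeta^t=e^{\lambda t\triangle}\zeta^\circ+\int_0^t\Div e^{\lambda(t-\tau)\triangle}\big(aF^\tau-\lambda\zeta^\tau\nabla h\big)\,d\tau.\]
The norm of $E$ is translation invariant, and the gradient of the heat kernel has $\Ld^1$ norm $Ct^{-1/2}$. By H\"older's inequality, the integral is bounded in $E$ by $C\|F\|_{\Ld^4_tE}+C\|\zeta\|_{\Ld^4_tE}$. The linear operator acting on $\zeta$ in this formula thus has $k$-th power of norm at most $((CT)^k/k!)^{1/4}$ on $\Ld^\infty_TE$. Its Neumann series gives a unique solution in $\Ld^\infty_T\Ld^2$, and gives the second bound in~\eqref{eq:linest} for each $E$. The energy inequality for the heat equation~\eqref{eq:zeta} then yields $\|\zeta\|_{\Ld^2_TH^1}\lesssim\|\zeta^\circ\|_{\Ld^2}+\|F\|_{\Ld^4_T\Ld^2}$.

The only candidate for a solution is now $v^t:=v^\circ+\int_0^t\big(\lambda\nabla(a^{-1}\zeta^\tau)+F^\tau\big)\,d\tau$, and it satisfies the first bound in~\eqref{eq:linest}. By~\eqref{eq:zeta}, $\Div(av)$ and $\zeta$ have the same time derivative. They also have the same initial value, so they coincide, and $v$ solves~\eqref{eq:lin}.
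\end{proof}

\end{document}
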